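\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\mathrm{Re}\,}

\begin{document}
\title{Saddle-loop bifurcation of localized structures controlled by the background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localized structures in a Kerr cavity become excitable through a saddle-loop bifurcation, so far described by planar theory. Given the saddle and its loop, we derive the bifurcation from the field equation in the unbounded plane. The planar description holds when the unstable eigenvalue $\lambda_1$ of the saddle is smaller than the decay rate $\nu$ of the background. At the parameters where excitability was discovered, however, $\lambda_1>\nu$. In this regime we prove that, unless an infinite sequence of coefficients vanishes, the period diverges logarithmically with slope $1/\nu$ instead of $1/\lambda_1$, with a log-log correction, and the cycles that approach the loop are unstable. The cause is the wave that each spike leaves in the background.
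\end{abstract}

\maketitle

Localized structures (LS) in driven optical cavities can be stationary or can oscillate \cite{Firth}. Gomila, Mat\'{\i}as and Colet found numerically that they can also be excitable \cite{GMC}. In their scenario a stable oscillation grows until it collides with the lower-branch LS, a saddle with one unstable eigenvalue $\lambda_1$. They identified this saddle-loop bifurcation through the planar law \cite{Gaspard}
\begin{equation}
T\simeq-\lambda_1^{-1}\ln|\theta-\theta_c| \label{planar}
\end{equation}
for the period $T$ as a function of the detuning $\theta$. The same description was later used for nonlocal cavities and localized pumps \cite{later}.

Why a planar law should apply to a field has remained unclear. Reference \cite{GJMC} noted that the saddle has a continuous band of stable modes whose edge, near $-0.1$, is weaker than $\lambda_1=0.177$. In finite dimensions such a mode generically makes the cycle unstable \cite{Shilnikov}. The band was set aside because the computed trajectories project mainly onto two localized modes. The infinite-dimensional theorems of Ref.~\cite{ChowDeng} treat parabolic and delay equations in the opposite case, where the unstable eigenvalue is the weaker one. We know of no theory for a loop whose weakest direction is a band edge.

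In this Letter we give that theory for the Kerr cavity. It shows when Eq.~(\ref{planar}) is right and what replaces it otherwise. The construction of the cycles and their multipliers adapts Lin's method \cite{Lin}. The band edge is treated by a threshold expansion of the resolvent, a technique from scattering theory that is also used for pulled fronts \cite{JK}.

The field obeys the Lugiato--Lefever equation \cite{LL}
\begin{equation}
\partial_tE=-(1+i\theta)E+i\nabla^2E+E_0+i|E|^2E,\qquad x\in\mathbb R^2 .
\end{equation}
We fix the intensity $I=I_s=|E_s|^2<1$ of the homogeneous solution and take $\theta<2I$. Write $E=E_s[1+e^{i\pi/4}(A_1+iA_2)]$. The linear part of the equation for $A=(A_1,A_2)$ is
\begin{equation}
L_0=\begin{pmatrix}-\nu&-S\\ S&\nu-2\end{pmatrix},\qquad \nu=1-I,\quad S=\nabla^2+k_c^2,\quad k_c^2=2I-\theta .
\end{equation}
Its spectrum is $(\lambda+1)^2=I^2-(k^2-k_c^2)^2$. Near the rightmost point, $\lambda\simeq-\nu-D(k-k_c)^2$ with $D=2k_c^2/I$. We work in the space $X$ of radial functions in $H^2(\mathbb R^2)$. We write $\ip ab=\int a\cdot b\,d^2x$, without conjugation, and $\dagger$ for the corresponding transpose.

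We make two assumptions at $\theta=\theta_c$. They express the numerical findings of Refs.~\cite{GMC,GJMC} and are not proved here.

\medskip\noindent
(H1) There is a stationary LS $U\in X$. Its linearization $L=L_0+V(r)$ has a simple eigenvalue $\lambda_1>0$ and no other eigenvalue with $\Rea\lambda\ge-\nu$.
\medskip

The LS then continues smoothly to a family $U_\theta$. With $\mu=\theta-\theta_c$ and $u=A-U_\theta$,
\begin{equation}
\dot u=Lu+F(u,\mu),\qquad F=N(u)+\mu P(u,\mu). \label{eq}
\end{equation}
Here $F$ is smooth and acts pointwise, $N$ consists of quadratic and cubic terms, and $P(0,\mu)=0$.

\medskip\noindent
(H2) At $\mu=0$ there is a loop $q\not\equiv0$, with $q(t)\to0$ in $X$ as $t\to\pm\infty$. It splits with nonzero speed: $M=\int\ip\psi{P(q,0)}dt\ne0$.
\medskip

To define $\psi$, let $\xi=\lim_{t\to-\infty}e^{-\lambda_1t}q$ be the unstable eigenfunction, and let $\xi^\dagger$ be the adjoint one with $\ip{\xi^\dagger}\xi=1$. Then $\psi$ solves $\dot\psi=-[L+N'(q)]^\dagger\psi$, with $e^{\lambda_1t}\psi\to\xi^\dagger$ as $t\to+\infty$. We set
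\begin{equation}
f=N(q),\qquad g=N'(q)^\dagger\psi,\qquad K(T)=\int\ip{g(t)}{q(t+T)}\,dt .
\end{equation}
The function $K$ measures how the remnant of one spike acts on the next. Under (H1) and (H2) we prove four statements.

\medskip\noindent
(i) For every large $T$ there is a $T$-periodic solution near the loop, at a detuning that depends continuously on $T$. Up to time shifts, it is the only one with $|\mu|$ and $\sup_{|t|\le T/2}\|u-q\|$ small. With $\gamma=\min(\lambda_1,\nu)$,
\begin{equation}
M(\theta-\theta_c)=e^{-\lambda_1T}-K(T)+O(e^{-6\gamma T/5}). \label{bif}
\end{equation}

\noindent
(ii) The function $e^{\nu T}K(T)$ has a complete asymptotic expansion in decreasing powers of $T^{1/2}$. If $(L+\nu)u=0$ has no nonzero bounded radial solution (no resonance at the edge), then $K(T)=T^{-3/2}e^{-\nu T}[B+O(1/T)]$, where
\begin{equation}
B=\frac{\Rea(\bar\alpha\beta)}{2(\pi D)^{3/2}},\qquad
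\alpha=\int e^{\nu t}\ip{\varphi^\dagger}f\,dt,\qquad
\beta=\int e^{-\nu t}\ip g\varphi\,dt . \label{B}
\end{equation}
Here $\varphi$ and $\varphi^\dagger$ are the regular radial solutions of $(L+\nu)\varphi=0$ and $(L^\dagger+\nu)\varphi^\dagger=0$ whose first component is $\sqrt r\,e^{ik_cr}+O(r^{-1/2})$.

\medskip\noindent
(iii) If $\lambda_1<\nu$, then $T=-\lambda_1^{-1}\ln(M\mu)+o(1)$, and the cycles are linearly stable to radial perturbations. This is the analogue of Ref.~\cite{ChowDeng}.

\medskip\noindent
(iv) Let $\lambda_1>\nu$. Suppose that the loop is \emph{radiative}, meaning that the expansion in (ii) has at least one nonzero term. Denote the first such term by $BT^{-p}$; thus $p=3/2$ when there is no resonance and (\ref{B}) is nonzero. Then the cycles lie on the side $BM\mu<0$, and
\begin{equation}
T=\frac1\nu\Big[\ell-p\ln\frac\ell\nu\Big]+o(1),\qquad \ell=\ln\Big|\frac B{M(\theta-\theta_c)}\Big| . \label{law}
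\end{equation}
They are unstable, with a real Floquet multiplier
\begin{equation}
m=\frac\nu{\lambda_1}\,B\,T^{-p}e^{(\lambda_1-\nu)T}\,[1+o(1)]. \label{mult}
\end{equation}

We begin the proofs with decay estimates. The notation $a\preceq b$ means $a\le C_\eta e^{\eta(T+|t|)}b$ for every $\eta>0$, with $T$ or $t$ omitted when absent.

Since $0$ is not in the spectrum of $L_0$, $U$ and $V$ are smooth and decay exponentially. Thus $V$ is relatively compact, and by (H1) the spectrum of $L$ in $\Rea\lambda\ge-\nu$ is $\{\lambda_1,-\nu\}$. In this half-plane the resolvent is bounded for large $|\mathrm{Im}\,\lambda|$. Indeed, in the variables $(\delta E,\delta\bar E)$ the operator $L+1$ has bounded off-diagonal entries and skew-adjoint diagonal entries $\pm i(\nabla^2-\theta+2|E|^2)$. One diagonal resolvent is $O(1/|\mathrm{Im}\,\lambda|)$ and the other is at most $1/I$, so a Schur complement gives the bound.

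On a Hilbert space, a resolvent bounded in a right half-plane implies the corresponding exponential bound on the semigroup \cite{Pruss}. Hence $\|e^{tL}\Pi\|\preceq e^{-\nu t}$ for $t>0$ in every $H^{2n}=D(L^n)$, where $\Pi=1-\xi\ip{\xi^\dagger}\cdot$. The bounded solution of $\dot u=Lu+h$ is $u=G*h$, with $G(t)=e^{tL}\Pi$ for $t>0$ and $G(t)=-e^{\lambda_1t}(1-\Pi)$ for $t<0$.

The standard stable and unstable manifold estimates now give $q=e^{\lambda_1t}\xi+O(e^{2\lambda_1t})$ for $t<0$, and
\begin{equation}
\|q(t)\|,\ \|\dot q(t)\|,\ \|\psi(-t)\|\preceq\min(e^{\lambda_1t},e^{-\nu t}),\qquad \|g(t)\|\preceq e^{-(\lambda_1+\nu)|t|}. \label{dec}
\end{equation}
The backward decay of $\psi$ holds because $\ip\psi{\dot q}$ is constant, hence zero, so that $\psi$ annihilates the unstable direction. Integrating the time derivative of $e^{\lambda_1t}\ip\psi\xi$ gives
\begin{equation}
\int e^{\lambda_1t}\ip g\xi\,dt=-1. \label{norm}
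\end{equation}

The bounds (\ref{dec}) hold in every Schwartz seminorm. To see this, write $\dot q=L_0q+Wq$, where $W\to0$ as $r\to\infty$ uniformly in $t$. The symmetric part of $L_0$ is at most $-\nu$. Let $v$ be a spatial derivative of $q$, and let $\omega=[\langle r\rangle/(1+\epsilon\langle r\rangle)]^n$ with $\langle r\rangle=\sqrt{1+r^2}$. Then, uniformly in $\epsilon$,
\[
\frac d{dt}\|\omega v\|_{L^2}\le-(\nu-\eta)\|\omega v\|_{L^2}+\dots,
\]
where the omitted norms have either a lower weight, or the same weight and fewer derivatives. Integrate from $t=-\infty$, use induction, and let $\epsilon\to0$. The same argument applies to $\psi$ in reversed time.

We now prove (ii). Put $z^2=(\lambda+\nu)(\lambda+2-\nu)$ with $\Rea z\ge0$. Near the edge, $\lambda$ is an even analytic function of $z$. Let $k_\pm^2=k_c^2\pm iz$, and let $R_\pm=(-\nabla^2-k_\pm^2)^{-1}$. These have kernels $\pm\frac i4H^\pm(k_\pm|x-x'|)$, where $H^\pm=H_0^{(1,2)}$ are Hankel functions. Inverting the matrix $\lambda-L_0$ gives
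\begin{equation}
(\lambda-L_0)^{-1}=\frac{R_+-R_-}{2iz}\begin{pmatrix}\lambda+2-\nu&0\\0&\lambda+\nu\end{pmatrix}
+\frac{R_++R_-}2\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \label{free}
\end{equation}
On radial functions this equals $\frac I{2z}\,j\ip j\cdot+G_1(z)$, with $j=(J_0(k_cr),0)$. The kernel of $G_1$ is analytic at $z=0$ and grows at most like $e^{C|z||x-x'|}$ times a polynomial. For $\Rea z\ge0$, it and each of its $z$-derivatives grow only polynomially.

For a Schwartz function $a$, the equation $y=(\lambda-L)^{-1}a$ becomes
\begin{equation}
y-G_1Vy-cj=G_1a,\qquad \ip j{Vy}-2zc/I=-\ip ja, \label{border}
\end{equation}
with unknowns $y\in e^{\epsilon r}L^2$ and $c\in\mathbb C$, for a small $\epsilon>0$. Since $V$ decays exponentially, the left side is an analytic Fredholm family of index zero in a disc around $z=0$. It is invertible for small $z>0$ by (H1), so its inverse has at most a pole at $z=0$. The right side is smooth up to $\Rea z=0$. Substituting back shows that $y$ grows at most polynomially in $r$. For Schwartz $b$, therefore, $h=\ip b{(\lambda-L)^{-1}\Pi a}$ is an integer power of $z$ times a smooth function of $z$.

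Elsewhere on the line $\Rea\lambda=-\nu$ the function $h$ is smooth. The difference $h-\ip b{\Pi a}/(\lambda+2)$ and its derivatives are $O(|\lambda|^{-2})$, by the resolvent identity. We can thus invert the Laplace transform term by term, using $(\lambda+\nu)^{-s}\mapsto t^{s-1}e^{-\nu t}/\Gamma(s)$ and integrating by parts in the remainder. This expands $e^{\nu t}\ip b{e^{tL}\Pi a}$ in powers of $t^{1/2}$. All coefficients and remainders are bounded by Schwartz seminorms of $a$ and $b$.

Since $q=G*f$,
\begin{equation}
K(T)=\iint\ip{g(t)}{G(T+t-s)f(s)}\,ds\,dt . \label{KK}
\end{equation}
Both $e^{\nu s}f(s)$ and $e^{-\nu t}g(t)$ decay exponentially in both time directions. The region $|s-t|>T/2$ therefore contributes $O(e^{-(\nu+c)T})$ for some $c>0$. In the rest we insert the expansion and expand in $(t-s)/T$. This proves the first claim of (ii). Replacing $f$ by $\dot f$ gives an expansion for $K'$, so the expansion of $K$ may be differentiated.

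To find $B$ we need the far field. Take $z$ imaginary, so that $k_\pm$ are real, and let $w$ be radial and rapidly decaying. Then $R_\pm w$ equals $\pm\frac i4\ip{J_0(k_\pm r)}wH^\pm(k_\pm r)$ plus a rapidly decaying term. That term is the same smooth function of $k_\pm$ for both signs. When $\ip jw=O(z)$, the pole in (\ref{free}) cancels. Up to rapidly decaying terms, $y=(\lambda-L_0)^{-1}w$ then has first component
\begin{equation}
y_1=\sigma_+(z)H^+(k_+r)+\sigma_-(z)H^-(k_-r), \label{far}
\end{equation}
with smooth $\sigma_\pm$. At $z=0$ its second component decays rapidly.

In particular, a null vector of (\ref{border}) at $z=0$ is a bounded solution of $(L+\nu)y=0$. Without a resonance, (\ref{border}) is thus invertible at $z=0$, and (\ref{far}) applies with $w=a+Vy$. The regular solutions of $(L+\nu)u=0$ form a two-dimensional space. None is bounded, so each is fixed by its coefficients of $\sqrt r\,e^{\pm ik_cr}$, and $\varphi$ is well defined.

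For real $a$, write $y_1\simeq r^{-1/2}\Rea(\sigma e^{ik_cr})$ at $z=0$. Since $\partial_z\lambda=0$ there, $\partial_zy$ solves the homogeneous equation. Using $\partial_zk_\pm=\pm i/2k_c$ in (\ref{far}) identifies it as
\[
\partial_zy=-\Rea(\sigma\varphi)/2k_c .
\]
Green's identity for any regular solution $\phi$ of $(L^\dagger+\nu)\phi=0$ reads
\[
\ip\phi a=2\pi\lim_{r\to\infty}r\,(y_1\partial_r\phi_2-\phi_2\partial_ry_1).
\]
A bounded $\phi$ has rapidly decaying $\phi_2$, so it is orthogonal to every $a$ and vanishes. Hence $\varphi^\dagger$ is also well defined. From $S\varphi_1^\dagger\simeq-2I\varphi_2^\dagger$ we get $\varphi_2^\dagger\simeq-(ik_c/I)r^{-1/2}e^{ik_cr}$, and so $\ip{\varphi^\dagger}a=\pi D\bar\sigma$. Only odd powers of $z\simeq\sqrt{2I(\lambda+\nu)}$ contribute to the Laplace inversion, and $\Gamma(-\frac12)=-2\sqrt\pi$. Therefore
\begin{equation}
\ip b{e^{tL}\Pi a}=\frac{e^{-\nu t}}{2(\pi Dt)^{3/2}}
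\Big[\Rea\big(\ip b\varphi\,\overline{\ip{\varphi^\dagger}a}\big)+O(1/t)\Big].
\end{equation}
Inserting this in (\ref{KK}) gives (\ref{B}) and completes (ii).

We next construct the cycles. Let $\mathcal L=\partial_t-L-N'(q)$ and $\|w\|_\rho=\sup_t\|w(t)\|/\rho(t)$. The weight is $\rho=\min(e^{\delta_-t},e^{-\delta_+t})$, with $0<\delta_-<\lambda_1$ and $0<\delta_+<\nu$. We use the following Fredholm alternative \cite{Palmer}. For $\|h\|_\rho<\infty$, the problem
\begin{equation}
\mathcal Lw=h,\qquad \ip{\dot q(0)}{w(0)}=0 \label{alt}
\end{equation}
has a solution of finite norm if and only if $\int\ip\psi h\,dt=0$. The solution is unique, and $\|w\|_\rho\le C\|h\|_\rho$. Indeed, $N'(q)\to0$, so $\mathcal L$ has exponential dichotomies with these rates on both half-lines. Solve on $t\le0$ and continue forward. The coefficient of the single growing mode is $\int\ip\psi h\,dt$, and the only free constant multiplies $\dot q$.

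Write $w_n(t)=w(t-nT)$, and let $\chi$ be the indicator of $[-T/2,T/2)$. The sum $u=\sum_n(q+w)_n$ is a $T$-periodic solution of (\ref{eq}) if $(\partial_t-L)(q+w)=\chi F(u,\mu)$. This is the equation
\begin{equation}
\mathcal Lw-\mu P(q,0)=\mathcal R(w,\mu)\equiv\chi F(u,\mu)-f-N'(q)w-\mu P(q,0). \label{fix}
\end{equation}
Since $M\ne0$, the left side is invertible for $(w,\mu)$ under the phase condition in (\ref{alt}).

Take $\rho=e^{-\delta|t|}$ with $0<\delta\le\gamma/2$. For $|t|\le T/2$, the sum $Q=\sum_{n\ne0}q_n$ satisfies $\|Q\|\preceq e^{-\gamma(T-|t|)}$. Likewise $\|\sum_{n\ne0}w_n\|\le Ce^{-\delta(T-|t|)}\|w\|_\rho$. With $\varepsilon=\|w\|_\rho+|\mu|$ it follows that
\begin{equation}
\|\mathcal R(0,0)\|_\rho\preceq e^{-(\gamma-\delta/2)T},\qquad
\|\partial_w\mathcal R\|-C\varepsilon\preceq e^{-\delta T},\qquad
\|\partial_\mu\mathcal R\|-C\varepsilon\preceq e^{-\gamma T/4}. \label{est}
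\end{equation}
Equation (\ref{fix}) is thus a contraction in a ball independent of $T$. Its solution is continuous in $T$ and has $\varepsilon\preceq e^{-(\gamma-\delta/2)T}$. By uniqueness the solution does not depend on $\delta$. Since $\delta$ can be arbitrarily small,
\begin{equation}
|\mu|+\sup_{|t|\le T/2}\Big\|\sum_nw_n(t)\Big\|\preceq e^{-\gamma T}. \label{sharp}
\end{equation}
The construction works equally in $H^4$, so $\dot u\in X$.

Conversely, any $T$-periodic solution equals $\sum_n\tilde q_n$ with $\tilde q=G*(\chi F)$. If it is close to the loop as in (i), then $\tilde q-q$ is uniformly small. Outside a fixed time interval, $\|\chi F\|\le\epsilon\|\chi u\|$ with $\epsilon$ small. For $\delta=3\gamma/4$ this gives $\|\tilde q\|_\rho\le C+C\epsilon\|\tilde q\|_\rho$, so that norm is bounded. Hence $\tilde q-q$ is small in the norm with $\delta=\gamma/2$. A small time shift enforces the phase condition, and uniqueness follows.

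To obtain (\ref{bif}), pair (\ref{fix}) with $\psi$. By (\ref{est}) with $\delta=\gamma/2$ and by (\ref{sharp}), replacing $\mathcal R$ with $\mathcal R(0,0)$ costs $\preceq e^{-5\gamma T/4}$. Moreover,
\[
\mathcal R(0,0)=\chi N'(q)Q+\chi\,O(\|Q\|^2)-(1-\chi)f .
\]
By (\ref{dec}), its pairing with $\psi$ is $K(T)+K(-T)$ up to an error $\preceq e^{-3\gamma T/2}$. Finally, for all $t$ we have $\|q(t)-e^{\lambda_1t}\xi\|\le Ce^{(\lambda_1+\gamma/2)t}$. With (\ref{norm}) this gives $K(-T)=-e^{-\lambda_1T}+O(e^{-3\gamma T/2})$. This proves (i). The period laws in (iii) and (iv) follow by keeping the larger term of (\ref{bif}) and taking logarithms.

We turn to stability. Let $Z(t)=\partial_uF(u(t),\mu)$ along the cycle; then $\int_0^T\|Z\|dt\le C$. Give the range of $\Pi$ the squared norm $\int_0^\infty e^{2(\nu-\eta)t}\|e^{tL}v\|^2dt$. It is equivalent to the original one because $e^{tL}$ is a group. Declare $\xi$ orthogonal to that range. The symmetric part of $L$ then has trace at most $\lambda_1-\nu+\eta$ on every plane. So over one period, the area spanned by two solutions of $\dot v=(L+Z)v$ grows by a factor $\preceq e^{(\lambda_1-\nu)T}$. Taking one of them to be the periodic solution $\dot u$ gives the same bound for the monodromy operator modulo $\dot u$. This proves (iii).

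For (iv), let $m_0=-e^{\lambda_1T}K'(T)/\lambda_1$, which by (ii) is asymptotic to the right side of (\ref{mult}). Consider real $m$ with $1/2\le m/m_0\le2$. We now cut the period at $\tau=\nu T/(\lambda_1+\nu)<T/2$, and let $\chi$ be the indicator of $J=[\tau-T,\tau)$. On $J$, (\ref{dec}), (\ref{sharp}) and periodicity give
\begin{equation}
\|Z-N'(q)\|+\|\dot u-\dot q\|_{L^2}\preceq e^{-\nu(T-|t|)}. \label{close}
\end{equation}
The sum $v=\sum_nm^ny_n$ satisfies $v(t+T)=mv(t)$. It solves $\dot v=(L+Z)v$ if
\[
\mathcal Ly=\mathcal Ey\equiv\chi Z\sum_nm^ny_n-N'(q)y .
\]
Choose $\delta_-=\lambda_1-\eta$ and $\delta_+=\nu-\eta$ with $\eta$ small. Since $|m|=e^{(\lambda_1-\nu)T+o(T)}$, on $J$ we have
\[
\sum_{n\ne0}|m|^n\frac{\rho(t-nT)}{\rho(t)}\le e^{C\eta T}\Big[e^{-(\lambda_1+\nu)(\tau-t)}+e^{-(\lambda_1+\nu)(t-\tau+T)}+e^{-\nu T}\Big].
\]
The bracket is exponentially small in $T$ for $|t|\le\tau/2$, and $Z$ is exponentially small on the rest of $J$. Together with (\ref{dec}) and (\ref{close}), this yields
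\begin{equation}
\|\mathcal Ey\|_\rho\le e^{-cT}\|y\|_\rho,\qquad
\Big|\int\ip\psi{\mathcal Ey}dt\Big|\le e^{-(\nu-C\eta)T}\|y\|_\rho , \label{E}
\end{equation}
where $c>0$ is independent of $\eta$.

Fix $h_0$, compactly supported in time, with $\int\ip\psi{h_0}dt=1$. By (\ref{alt}) and a Neumann series, the equation $\mathcal Ly=\mathcal Ey-\Delta(m)h_0$ has a solution with $\|y-\dot q\|_\rho=O(e^{-cT})$ and a real continuous $\Delta(m)$. Each zero of $\Delta$ is a multiplier, since $v(0)\simeq\dot q(0)\ne0$. Call a term negligible if it is $O(e^{-(\nu+c')T})$ for some $c'>0$. By (\ref{E}), $\Delta=\int\ip\psi{\mathcal E\dot q}dt$ up to a negligible term.

We evaluate this integral for each $n$. By (\ref{norm}) and (\ref{close}), the term $n=1$ is $-m\lambda_1e^{-\lambda_1T}[1+o(1)]$. The terms $n\ge2$ are $\preceq e^{-2\nu T}$, and the terms $n\le-1$ are $\preceq e^{-\lambda_1T}$. Both groups are negligible. In the term $n=0$, dropping the integral outside $J$ and replacing $\dot q$ by $\dot u$ cost $\preceq e^{-\nu(T+\tau)}$. What remains is the integral of an exact derivative:
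\[
\int_J\ip\psi{[Z-N'(q)]\dot u}dt=\ip{\psi(\tau)-\psi(\tau-T)}{\dot u(\tau)} .
\]
Replacing $\dot u(\tau)$ by $\dot q(\tau)$ here costs $\preceq e^{-\nu T-(\lambda_1-\nu)\tau}+e^{-2\nu(T-\tau)}$, which is negligible. We have $\ip{\psi(\tau)}{\dot q(\tau)}=0$, while the equations for $\psi$ and $\dot q$ give
\[
\ip{\psi(\tau-T)}{\dot q(\tau)}=\int_{\tau-T}^\infty\big[\ip{g(t)}{\dot q(t+T)}-\ip{\psi(t)}{\dot f(t+T)}\big]dt .
\]
This equals $K'(T)$ up to an error $\preceq e^{-\lambda_1T}+e^{-\nu(T+\tau)}$. For a radiative loop, negligible terms are $o(K')$. Hence, uniformly in $m$,
\[
\Delta(m)=K'(T)\,[\,m/m_0-1+o(1)\,].
\]
So $\Delta$ vanishes at some $m=m_0[1+o(1)]$, which completes (iv).

These results change the scenario at the parameters of Ref.~\cite{GMC}, $I_s=0.9$ and $\theta_c\simeq1.3048$. There $\nu=0.1$ and $\lambda_1=0.177$. For a radiative loop, the asymptotic slope of $T$ against $-\ln|\theta-\theta_c|$ is $10$ rather than $5.65$. Moreover, the stable oscillation cannot persist up to the loop: a family of cycles that ends on it must lose stability at a finite period. If $B<0$, the long cycles lie on the side predicted by planar theory and have a large negative multiplier. If $B>0$, they lie on the opposite side, where that theory has no cycle.

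We have not evaluated $B$, and we have not proved that this particular loop is radiative. The alternative, however, is that every coefficient of an infinite series vanishes. A rough comparison, which is not part of the proof, suggests why the simulations gave the planar slope. The ratio of the two terms in (\ref{bif}) is about $BT^{-3/2}e^{0.077T}$. It stays below $|B|$ in modulus for $2\le T\le86$, and by then $e^{-\lambda_1T}$ has fallen to $2\times10^{-7}$. The algebraic factor, which comes from the spreading of the emitted ring, can thus hide the background over many decades of $\theta-\theta_c$.

In conclusion, we have derived the saddle-loop bifurcation of Kerr cavity LS without a planar reduction. The planar period law and a stable cycle are obtained for $\lambda_1<1-I_s$. For $\lambda_1>1-I_s$ and a radiative loop they are replaced by Eqs.~(\ref{law}) and (\ref{mult}), whose leading coefficient is given by two overlap integrals along the loop. Although the spike is localized, the end of its oscillation is then decided by the distance of the background from its pattern-forming instability.

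\begin{thebibliography}{99}
\bibitem{Firth} W. J. Firth, G. K. Harkness, A. Lord, J. M. McSloy, D. Gomila, and P. Colet, J. Opt. Soc. Am. B {\bf 19}, 747 (2002).
\bibitem{GMC} D. Gomila, M. A. Mat\'{\i}as, and P. Colet, Phys. Rev. Lett. {\bf 94}, 063905 (2005).
\bibitem{Gaspard} P. Gaspard, J. Phys. Chem. {\bf 94}, 1 (1990).
\bibitem{later} L. Gelens {\it et al.}, arXiv:0810.2808; A. Jacobo, D. Gomila, M. A. Mat\'{\i}as, and P. Colet, arXiv:0808.2570.
\bibitem{GJMC} D. Gomila, A. Jacobo, M. A. Mat\'{\i}as, and P. Colet, Phys. Rev. E {\bf 75}, 026217 (2007).
\bibitem{Shilnikov} L. P. Shilnikov, Math. USSR Sb. {\bf 6}, 427 (1968); A. J. Homburg and B. Sandstede, in {\it Handbook of Dynamical Systems}, Vol.~3 (Elsevier, 2010).
\bibitem{ChowDeng} S.-N. Chow and B. Deng, Trans. Am. Math. Soc. {\bf 312}, 539 (1989); S. Ruan, J. Wei, and J. Wu, Discrete Contin. Dyn. Syst. {\bf 9}, 1293 (2003).
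\bibitem{Lin} X.-B. Lin, Proc. R. Soc. Edinburgh A {\bf 116}, 295 (1990); B. Sandstede, Trans. Am. Math. Soc. {\bf 350}, 429 (1998).
\bibitem{JK} A. Jensen and T. Kato, Duke Math. J. {\bf 46}, 583 (1979); M. Avery and A. Scheel, arXiv:2012.02722.
\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. {\bf 58}, 2209 (1987).
\bibitem{Pruss} J. Pr\"uss, Trans. Am. Math. Soc. {\bf 284}, 847 (1984).
\bibitem{Palmer} K. J. Palmer, J. Differential Equations {\bf 55}, 225 (1984); for dichotomies in Banach spaces, D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981), Sec.~7.6.
\end{thebibliography}
\end{document}
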